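\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\bnd}{\partial}
\newcommand{\first}{\operatorname{first}}
\newcommand{\last}{\operatorname{last}}
\newcommand{\reach}{\rightsquigarrow}

\title{Fully Dynamic Strongly Connected Components\\ in Minor-Free Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the strongly connected components (SCCs) of a $K_h$-minor-free digraph that undergoes edge insertions and deletions. We give a deterministic data structure with worst-case update time $n^{2/3}\cdot(h\log n)^{O(h)}$. It maintains the number of SCCs and the size of the largest one, and it can identify, measure and list the SCC of any query vertex. Every proper minor-closed class thus admits update time $n^{2/3}\operatorname{polylog}n$, with the same exponent for all classes. Karczmarz and Smulewicz had obtained the exponent $6/7$ for planar digraphs.

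The range of $h$ is nearly the best possible. Our bound is $n^{2/3+o(1)}$ for all $h=o(\log n/\log\log n)$, whereas SETH rules out truly sublinear update time for $h=\omega(\log n)$. The main tool is a near-linear-time algorithm that separates a minor-free digraph using polylogarithmically many directed paths. It needs neither an embedding nor the graph minor structure theorem.
\end{abstract}

\section{Introduction}

The strongly connected components (SCCs) of a digraph are its maximal sets of mutually reachable vertices. They can be found in linear time, so a data structure that maintains them in a sparse graph is of interest only if it spends $o(n)$ time per update. A single update can merge or separate $\Omega(n)$ components, so such a data structure has to represent them implicitly.

Following Karczmarz and Smulewicz~\cite{KS24}, we ask for more than a test of whether two given vertices are strongly connected. A \emph{dynamic SCCs} data structure should also know how many components there are, how large they are, and which vertices they contain. No reduction of these global questions to few pairwise reachability queries is known.

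\subsection{Previous work}

In general digraphs, the SCCs can be maintained in almost-linear total time if edges are only deleted~\cite{BPW19} or only inserted~\cite{CKLMP24}. In the fully dynamic setting, algebraic methods give $O(n^{1.529})$ time per update~\cite{KS23}, which helps only for dense graphs. For sparse graphs, Abboud and Vassilevska Williams~\cite{AW14} proved that, under the Strong Exponential Time Hypothesis (SETH), even the number of SCCs cannot be maintained in $O(n^{1-\eps})$ amortized time. This leaves the question of which classes of sparse digraphs escape their lower bound.

\paragraph{Planar graphs.}
Subramanian~\cite{Sub93} supported updates and pairwise reachability queries in $n^{2/3}\operatorname{polylog}n$ time. Diks and Sankowski~\cite{DS07} achieved the exponent $1/2$ for updates that respect an embedding. Without that restriction, Karczmarz and W{\l}odarczyk~\cite{KW26} recently reached $O(n^{0.664})$ amortized time using randomization. Charalampopoulos and Karczmarz~\cite{CK22} maintained SCC identifiers with the exponent $4/5$. Global information was first maintained in~\cite{KS24}, in $n^{6/7}\operatorname{polylog}n$ worst-case time per update. That data structure cuts plane pieces into regions along non-crossing paths, and so it depends on an embedding throughout.

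\paragraph{Minor-free graphs.}
Reachability sets in $K_h$-minor-free digraphs have VC-dimension at most $h-1$~\cite{LW24,KZ25}. Karczmarz and W{\l}odarczyk~\cite{KW26} used this to obtain truly sublinear fully dynamic \emph{pairwise} reachability in such graphs. Arguments based on VC-dimension alone typically give exponents that approach the trivial one as $h$ grows. We are not aware of an earlier sublinear dynamic SCCs data structure even for apex graphs, that is, graphs that become planar after deleting one vertex.

\subsection{Our results}

We answer the above question for all proper minor-closed classes, with an exponent that does not depend on the class.

\begin{theorem}\label{t:main}
Let $G$ be an $n$-vertex digraph that undergoes edge insertions and deletions and is $K_h$-minor-free at all times. There is a deterministic data structure with worst-case update time $n^{2/3}\cdot(h\log n)^{O(h)}$ and the following properties.
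\begin{itemize}
\item It maintains the number of SCCs of $G$ and the size of the largest SCC.
\item Given a vertex $v$, it returns an identifier and the size of the SCC of $v$ in $(h\log n)^{O(1)}$ time. It can then list the vertices of that SCC with delay $(h\log n)^{O(h)}$.
\end{itemize}
Initialization takes $n^{4/3}\cdot(h\log n)^{O(h)}$ time.
\end{theorem}

Identifiers are valid until the next update. For planar digraphs, Theorem~\ref{t:main} lowers the exponent of~\cite{KS24} from $6/7$ to $2/3$, although its queries are slower by polylogarithmic factors. We do not know whether $2/3$ is the right exponent, and we prove no polynomial lower bound for any fixed $h$. The dependence on $h$, however, cannot be improved by much.

\begin{theorem}\label{t:lower}
Assume SETH. For every $\eps>0$ there is a constant $c$ such that no data structure maintains the number of SCCs of an initially empty $K_{\lceil c\log n\rceil}$-minor-free digraph in $O(n^{1-\eps})$ amortized time per update.
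\end{theorem}

This is an observation about a reduction in the style of~\cite{AW14}. Together, the two theorems determine, up to a factor of $\log\log n$, how large a clique minor can be allowed before truly sublinear update time is lost.

\paragraph{Related problems.}
In the dynamic \#SSR problem, a query asks for the number of vertices reachable from a given source. For planar digraphs, \cite{KS24} solved it with the exponent $4/5$, using Voronoi diagrams rather than their SCC machinery. Our data structure handles both problems.

\begin{theorem}\label{t:ssr}
The data structure of Theorem~\ref{t:main} can count the vertices reachable from any query vertex in $n^{2/3}\cdot(h\log n)^{O(h)}$ time.
\end{theorem}

\paragraph{Techniques.}
The outer layer of our data structure is that of~\cite{Sub93,KS24}. We divide the graph into pieces, replace each piece by a sparse reachability certificate, and count inside the pieces using \emph{path nets}. The new part is a path net data structure that needs no embedding and is built in near-linear time. The planar one of~\cite{KS24} takes cubic time to build.

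It rests on a separator theorem for minor-free digraphs (Theorem~\ref{t:sep}). This plays the role that Thorup's directed path separators~\cite{Tho04} play in planar digraphs. Path separators of \emph{undirected} minor-free graphs were obtained by Abraham and Gavoille~\cite{AG06} from the structure theorem. Our proof is elementary. It adapts the clique-minor growing argument of~\cite{AST90,PRS94} to a metric that counts changes of direction, and it is made fast by a form of iterative compression~\cite{RSV04}. We use VC-dimension only on polylogarithmically many vertices at a time, which keeps $h$ out of the exponent of $n$.

\paragraph{Organization.}
Section~\ref{s:prelim} fixes the notation. Section~\ref{s:scc} derives Theorem~\ref{t:main} from the path net data structure, which is built in Section~\ref{s:net}. Section~\ref{s:sep} proves the separator theorem. Sections~\ref{s:ssr} and~\ref{s:lower} prove Theorems~\ref{t:ssr} and~\ref{t:lower}.

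\section{Preliminaries}\label{s:prelim}

Digraphs have no loops or parallel edges, and the vertex set of $G$ is fixed. We write $u\reach v$ if there is a directed path, possibly with no edges, from $u$ to $v$. Two vertices are \emph{comparable} if one of them reaches the other. For a family $\Y$ of paths, $V(\Y)$ is the set of their vertices.

Connectivity and adjacency of vertex sets refer to the underlying undirected graph. A digraph is \emph{$K_h$-minor-free} if it does not have $h$ disjoint, connected, pairwise adjacent vertex sets. We assume that $h\ge3$ is given. Such graphs have degeneracy $O(h\sqrt{\log h})$~\cite{Kos84,Tho84}.

The notation $\Ot(\cdot)$ hides factors $(h\log n)^{O(1)}$. The symbol $\Lambda$ stands for a quantity of the form $(h\log n)^{O(h)}$, where the constant may change between occurrences. By $\log x$ we mean $\max(1,\log_2x)$. We use range trees~\cite{Ben80}: a set of $N$ points in $\mathbb{Z}^d$ can be preprocessed in $N(2\log N)^{O(d)}$ time so that the points in an axis-parallel box can be counted in $(2\log N)^{O(d)}$ time.

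\paragraph{Bent paths.}
A \emph{bent path} is a simple path of the underlying graph that changes direction at most once. In other words, it consists of two directed paths, possibly trivial, that share an endpoint. Every subpath of a bent path is bent. Moreover, if $u$ and $w$ are both comparable with $v$, then a bent path joins $u$ and $w$. To see this, follow the path from $u$ towards $v$ until it first meets the path between $v$ and $w$, and continue along the latter to $w$.

\paragraph{Divisions.}
An \emph{$r$-division} of $G$ is a family of edge-disjoint subgraphs, called \emph{pieces}, that have at most $r$ vertices each and whose union is $G$~\cite{Fre87}. We prove the next lemma in Section~\ref{s:div}.

\begin{lemma}\label{l:div}
For $2\le r\le n$, an $r$-division of a $K_h$-minor-free graph can be computed in $\Ot(n\sqrt r)$ time so that it has $\Ot(n/\sqrt r)$ pieces and $\sum_P|V(P)|\le n+\Ot(n/\sqrt r)$.
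\end{lemma}

\section{Dynamic strongly connected components}\label{s:scc}

Each piece $P$ will have a set $\bnd P\subseteq V(P)$ of \emph{ports}, through which it meets the rest of the graph. The following notion of a path net is due to~\cite{KS24}.

\begin{definition}
For $A\subseteq\bnd P$, let $R_P(A)$ be the set of vertices reachable from $A$ in $P$. The \emph{path net} $\Pi_P(A)$ consists of the vertices of $R_P(A)$ that can also reach $A$ in $P$.
\end{definition}

\begin{theorem}\label{t:net}
Let $P$ be a $K_h$-minor-free digraph with at most $r\le n$ vertices, let $\bnd P$ be any set of $k$ of them, and let $U\subseteq V(P)$. In $\Lambda r$ time one can compute the following.
\begin{enumerate}[label=(\alph*)]
\item A digraph $X_P$ of size $\Ot(k)$ that contains $\bnd P$ and has the same reachability relation on $\bnd P$ as $P$.
\item A data structure that, given disjoint non-empty sets $A_1,\ldots,A_j\subseteq\bnd P$, computes all the numbers $|U\cap\Pi_P(A_i)|$ and $|U\cap R_P(A_i)|$ in $\Lambda k$ total time. Afterwards, each of these sets can be listed with delay $\Lambda$.
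\item A data structure that preprocesses any function $\rho:\bnd P\to\mathbb{Z}$ in $\Ot(k)$ time. Given $v\in V(P)$, it then returns $\max\{\rho(a):a\reach v\}$ and $\min\{\rho(a):v\reach a\}$, over $a\in\bnd P$, in $\Ot(1)$ time.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{t:net} in Section~\ref{s:net}. The rest of this section derives Theorem~\ref{t:main} from it.

\paragraph{Maintaining the pieces.}
Let $r=\lceil n^{2/3}\rceil$. Take an $r$-division of a snapshot of $G$ using Lemma~\ref{l:div}, and suppose that at most $2r$ updates have occurred since. Edges inserted after the snapshot are kept in a separate set $E^+$. A deleted edge is removed from its piece or from $E^+$. A vertex is a port if it lies in two or more pieces, or if it is an endpoint of an edge inserted after the snapshot. A vertex lying in $j\ge2$ pieces is counted $j\le2(j-1)$ times as a port, so
\begin{equation}\label{e:ports}
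\sum_P|\bnd P|=\Ot(n/\sqrt r)+O(r)=\Ot(n^{2/3}).
\end{equation}
A vertex that is not a port belongs to a single piece, and that piece contains all its edges.

For every piece $P$ we store its SCCs and their sizes. We also store a set $Z_P$ with one representative of each SCC of $P$ that contains no port. We build Theorem~\ref{t:net} twice, for $U=V(P)\setminus\bnd P$ and for $U=Z_P$. An update changes the edges or ports of at most two pieces. We recompute the data of those pieces in $\Lambda r$ time.

The following lemma is essentially from~\cite{KS24}.

\begin{lemma}\label{l:scc}
If an SCC $S$ of $G$ contains a port, then $S\cap V(P)=\Pi_P(S\cap\bnd P)$ for every piece $P$. If $S$ contains no port, then it is an SCC of some piece.
\end{lemma}
\begin{proof}
A vertex on a path between two vertices of $S$ lies in $S$, so $\Pi_P(S\cap\bnd P)\subseteq S$. Conversely, let $v\in S\cap V(P)$. A path from $v$ to a port of $S$ stays in $S$, and it stays in $P$ until it first meets a port. Hence $v$ reaches $S\cap\bnd P$ in $P$. By symmetry, $v$ is also reached from this set in $P$. Finally, if $S$ has no ports, then all its edges lie in one piece, as $S$ is connected.
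\end{proof}

\paragraph{Finding the largest SCC.}
After each update we form $X=E^+\cup\bigcup_PX_P$, where the graphs $X_P$ share only ports. Cutting paths at ports shows that $X$ and $G$ have the same reachability relation on the ports. We number the SCCs of $X$ in topological order, and let $\rho(a)$ be the number of the SCC containing the port $a$. Call the set of all ports with a given value of $\rho$ a \emph{class}. The classes correspond to the SCCs of $G$ that contain ports.

In each piece $P$ we apply Theorem~\ref{t:net}(b) to the non-empty sets $C\cap\bnd P$, where $C$ ranges over the classes. By Lemma~\ref{l:scc}, the SCC of $G$ containing $C$ has size
\[
|C|+\sum_P|\Pi_P(C\cap\bnd P)\setminus\bnd P|.
\]
Every other SCC of $G$ is an SCC of a piece, and every SCC of a piece lies within an SCC of $G$. The size of the largest SCC is therefore the maximum of the above numbers and the sizes of the largest SCCs of the pieces.

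\paragraph{Counting strongly connected components.}
By Lemma~\ref{l:scc}, an SCC of $P$ without ports either is an SCC of $G$ or lies in exactly one of the sets $\Pi_P(C\cap\bnd P)$. Hence the number of SCCs of $G$ equals the number of classes plus
\[
\sum_P\Big(|Z_P|-\sum_C|Z_P\cap\Pi_P(C\cap\bnd P)|\Big).
\]
Only the non-empty sets $C\cap\bnd P$ contribute, and Theorem~\ref{t:net}(b) provides their terms.

\paragraph{Accessing the SCC of a vertex.}
After each update we also pass $\rho$ to the data structures of Theorem~\ref{t:net}(c). If a query vertex $v$ is a port, its class is known. Otherwise, let $P$ be its piece, and find the two values of Theorem~\ref{t:net}(c). If they exist and are equal, then $v$ lies on a path between two ports of one class, so it belongs to their SCC. Conversely, if $v$ lies in the SCC of a class $C$, then both values equal $\rho(C)$. This follows from Lemma~\ref{l:scc}, because $\rho$ does not decrease along paths. In the remaining case the SCC of $v$ is an explicitly stored SCC of $P$.

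This gives the identifier and the size in $\Ot(1)$ time. To list the SCC of a class $C$, we list $C$ and then the non-empty sets $\Pi_P(C\cap\bnd P)\setminus\bnd P$. The pieces with non-empty sets are recorded during the update.

\paragraph{Running time.}
By~\eqref{e:ports}, the work described so far is $\Lambda n^{2/3}$ per update. Building the division and the data of all pieces takes $\Lambda n+\Ot(n^{4/3})$ time. We split the updates into phases of length $r$. In the first half of a phase, we build a new copy in the background for the graph as it was when the phase began. In the second half, we replay the updates of the phase on that copy at double speed. The copy is then used throughout the next phase, so its snapshot is never more than $2r$ updates old. This adds $\Lambda n^{2/3}$ worst-case time per update and proves Theorem~\ref{t:main}.

\section{The path net data structure}\label{s:net}

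In this section we prove Theorem~\ref{t:net}. Reachability refers to $P$ unless stated otherwise.

\subsection{Overview}

We build a tree of logarithmic depth whose nodes hold a few directed paths each, called \emph{hubs}. The vertices of $P$ are distributed among the leaves. A query set $A$ determines a partition of $V(P)$ into groups, each belonging to a node of the tree. Within a group, $R_P(A)$ is the union of the reachability sets of $\Ot(1)$ hub vertices.

Each of these sets is described by a threshold on one coordinate. Counting their union directly would require range counting in polylogarithmically many dimensions, which is too expensive. However, minor-freeness allows the inclusion--exclusion formula for the union to be shortened to intersections of fewer than $h$ sets. We then need range counting in only $O(h)$ dimensions.

The tree is built from the following separators.

\begin{definition}
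A \emph{split} of an $N$-vertex digraph $H$ is a triple $(\Y,V_1,V_2)$ such that:
\begin{itemize}
\item $\Y$ is a family of vertex-disjoint directed paths;
\item $V_1$ and $V_2$ are disjoint subsets of $V(H)\setminus V(\Y)$, each of size at most $3N/4$;
\item no bent path in $H-V(\Y)$ joins $V_1$ and $V_2$.
\end{itemize}
The \emph{rim} of the split is $D=V(H)\setminus(V(\Y)\cup V_1\cup V_2)$.
\end{definition}

Paths may run between the rim and either side. The definition only ensures that no vertex is comparable with both sides once $V(\Y)$ is removed.

\begin{theorem}\label{t:sep}
Let $H$ be a $K_h$-minor-free digraph with $N\le n$ vertices, and let $0<\eps\le1$. Let $\mu$ be a probability distribution on $V(H)$ with $\mu(v)\ge1/(2N)$ for all $v$. In $\Ot(N/\eps)$ time one can compute a split of $H$ with $O(h^2\log^2N/\eps)$ paths whose rim satisfies $\mu(D)\le\eps$.
\end{theorem}

We prove Theorem~\ref{t:sep} in Section~\ref{s:sep}.

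\subsection{The hub tree}

Every node $x$ has a \emph{window} $W_x\subseteq V(P)$ and a set of \emph{targets} $T_x\subseteq V(P)$. At the root, both equal $V(P)$. A node with an empty window is a leaf.

For any other node, apply Theorem~\ref{t:sep} to $H=P[W_x]$ with $\eps=1/(40\log r)$. Take for $\mu$ the average of the uniform distributions on $W_x$ and on $W_x\cap\bnd P$, or the former alone if $W_x$ has no ports. Let $(\Y_x,V_1,V_2)$ be the resulting split and $D$ its rim. The $\Ot(1)$ paths in $\Y_x$ are the hubs of $x$. The children $x_1,x_2$ of $x$ get the windows
\[
W_{x_1}=V_1\cup D,\qquad W_{x_2}=V_2\cup D.
\]
Let $T_{x_1}$ consist of the vertices of $T_x$ that lie in $H-V(\Y_x)$ and are comparable in that graph with a vertex of $V_1$. Let $T_{x_2}=T_x\setminus T_{x_1}$. Thus the nodes $x$ with $v\in T_x$ form a root-to-leaf path, which we call the \emph{branch} of $v$.

The rim contains at most a $2\eps$ fraction of $W_x$, and at most a $2\eps$ fraction of its ports. Hence each child window has size at most $0.8|W_x|$, and the depth is $O(\log r)$. From one level to the next, the total size of the windows grows by a factor of at most $1+2\eps$. The same holds for the total number of ports in them. Consequently,
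\begin{equation}\label{e:windows}
\sum_x|W_x|=O(r\log r),\qquad\sum_x|W_x\cap\bnd P|=O(k\log r),
\end{equation}
and the tree is built in $\Ot(r)$ time.

\begin{lemma}\label{l:window}
If a directed path starts or ends in $T_x$ and avoids the hubs of all proper ancestors of $x$, then it lies in $W_x$.
\end{lemma}
\begin{proof}
This is clear for the root. Consider a child $x_i$ of $x$, and such a path with an endpoint $v\in T_{x_i}$. By induction, the path lies in $H-V(\Y_x)$, where $H=P[W_x]$. All its vertices are comparable with $v$ in that graph.

If $i=2$, then none of them is in $V_1$, by the definition of $T_{x_2}$. If $i=1$, then $v$ is comparable with a vertex of $V_1$. A vertex of $V_2$ on the path would therefore give a bent path joining $V_1$ and $V_2$. In both cases the path lies in $V_i\cup D$.
\end{proof}

\subsection{Labels and certificates}

For a hub $Q=q_1\ldots q_s$ and a vertex $u$, define
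\[
\first_Q(u)=\min\{i:u\reach q_i\},\qquad\last_Q(u)=\max\{i:q_i\reach u\},
\]
with $\min\emptyset=\infty$ and $\max\emptyset=0$. Labels of this kind go back to Thorup~\cite{Tho04}.

\begin{lemma}\label{l:labels}
We have $u\reach v$ if and only if some node $x$ on the branch of $v$ satisfies $u,v\in W_x$ and has a hub $Q$ with $\first_Q(u)\le\last_Q(v)$. The same holds for $v\reach u$, with the condition $\first_Q(v)\le\last_Q(u)$. The values $\first_Q(u)$ and $\last_Q(u)$, for all $x$, $Q\in\Y_x$ and $u\in W_x\cup T_x$, can be computed in $\Ot(r)$ total time.
\end{lemma}
\begin{proof}
The conditions are clearly sufficient. Take a directed path between $u$ and $v$. The branch of $v$ ends in an empty window, so by Lemma~\ref{l:window} the path meets a hub of some node on the branch. Let $x$ be the highest such node and $Q$ such a hub. By Lemma~\ref{l:window} again, the whole path lies in $W_x$. This proves necessity.

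The argument also shows that the criterion remains valid if the labels for the hubs of $x$ are computed within $P[W_x]$. These local labels take linear time per hub: search backwards from $q_1,q_2,\ldots$ in turn, and forwards from $q_s,q_{s-1},\ldots$ in turn, never revisiting a vertex. By~\eqref{e:windows}, we obtain in $\Ot(r)$ time an oracle that tests reachability in $P$ in $\Ot(1)$ time. Each true label is then found by binary search along $Q$. The target sets on each level are disjoint, so $\Ot(r)$ labels are needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:net}(a) and (c)]
Consider a node $x$ and a hub $Q\in\Y_x$. Create a new vertex for each position of $Q$ that occurs as $\first_Q(a)$ or $\last_Q(a)$ for a port $a\in W_x$. Join these vertices by a directed path in increasing order. Add an edge from $a$ to the vertex for $\first_Q(a)$, and an edge to $a$ from the vertex for $\last_Q(a)$, whenever these positions exist. Let $X_P$ consist of $\bnd P$ and all these vertices and edges. Every edge represents a path of $P$, and by Lemma~\ref{l:labels} every reachable pair of ports is represented. The size is $\Ot(k)$ by~\eqref{e:windows}.

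For (c), keep the ports of $W_x$ sorted by $\first_Q$, for each $Q\in\Y_x$. Given $\rho$, compute the prefix maxima of these lists. By Lemma~\ref{l:labels}, the maximum of $\rho$ over the ports that reach $v$ is found by one binary search for $\last_Q(v)$ per hub $Q$ on the branch of $v$. The minimum is symmetric.
\end{proof}

\subsection{Short inclusion--exclusion}

The next lemma is the known VC-dimension bound~\cite{LW24,KZ25}, in the form that we need.

\begin{lemma}\label{l:vc}
For any vertices $z_1,\ldots,z_h$ of $P$, there are indices $i<j$ such that no vertex is reachable from $z_i$ and $z_j$ but from no other $z_l$.
\end{lemma}
\begin{proof}
Suppose that every pair $i,j$ has such a vertex $v_{ij}$. Let $S_J$ be the set of vertices $v$ with $\{l:z_l\reach v\}=J$. These sets are disjoint.

If $z_l\reach z_i$ for some $l\ne i$, then $z_l\reach v_{ij}$ for any $j\notin\{i,l\}$, a contradiction. Hence $z_i\in S_{\{i\}}$. A path from $z_i$ to a vertex of $S_{\{i\}}$ stays in $S_{\{i\}}$, so this set is connected. A path from $z_i$ to $v_{ij}$ runs first in $S_{\{i\}}$ and then in $S_{\{i,j\}}$, and similarly for $z_j$. Thus $S_{\{i\}}$ and $S_{\{j\}}$ are joined by a path whose interior lies in $S_{\{i,j\}}$. This gives a $K_h$ minor.
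\end{proof}

We turn this into a formula by the degree reduction used in the polynomial proof of the Sauer--Shelah lemma~\cite{Smo97}. Short inclusion--exclusion formulas are also familiar from geometry~\cite{ER97}.

\begin{lemma}\label{l:ie}
Let $z_1,\ldots,z_m\in V(P)$ with $m=\Ot(1)$, let $f_i$ be the indicator function of $\{v:z_i\reach v\}$, and let $S\subseteq V(P)$. Suppose that in $\Lambda$ time we can count the vertices of $S$ on which any $h$ of the functions $f_i$ take prescribed values. Then in $\Lambda$ time we can compute an integer polynomial in $f_1,\ldots,f_m$ of degree less than $h$ that equals $f_1\vee\dots\vee f_m$ on $S$. Its coefficients have $\Ot(1)$ bits.
\end{lemma}
\begin{proof}
Let $J$ be a set of $h$ indices. By Lemma~\ref{l:vc} there are distinct $i,j\in J$ such that
\[
f_if_j\prod_{l\in J\setminus\{i,j\}}(1-f_l)=0\quad\text{on }S,
\]
and we find such a pair by $O(h^2)$ counting queries. Expanding the identity expresses $\prod_{l\in J}f_l$ as a signed sum of fewer than $2^h$ monomials of smaller degree. We do this for all $J$, of which there are at most $m^h$.

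Now compute $\prod_i(1-f_i)$ one factor at a time. After each multiplication, replace every monomial of degree $h$ using its identity. There are at most $(m+1)^h$ monomials at any time. The sum of the absolute values of the coefficients grows by a factor of at most $2^{h+1}$ per step, so the coefficients have $O(hm)$ bits. Subtracting the result from $1$ gives the polynomial.
\end{proof}

Both lemmas also apply to the sets $\{v:v\reach z_i\}$, by reversing the edges.

\subsection{Answering queries}

\begin{proof}[Proof of Theorem~\ref{t:net}(b)]
For a node $x$, let $\mathcal{Q}_x$ be the set of hubs of its proper ancestors, so that $|\mathcal{Q}_x|=\Ot(1)$. Give each $v\in U\cap T_x$ the coordinates $\first_Q(v)$ and $\last_Q(v)$, for $Q\in\mathcal{Q}_x$. For every choice of at most $2h-2$ of these coordinates, build a range tree on $U\cap T_x$, with the index of the vertex as one additional coordinate. There are $\Lambda$ choices per node. The tree has $\Ot(r)$ nodes and $\sum_x|T_x|=O(r\log r)$, so the preprocessing takes $\Lambda r$ time.

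Let $A$ be one of the query sets. Call a node \emph{touched} if its window meets $A$. Windows shrink along the tree, the root is touched, and the leaves are not. Hence the untouched children of touched nodes, which we call \emph{frontier} nodes, have target sets that partition $V(P)$. For each touched node $y$ and each $Q\in\Y_y$, compute
\[
s_Q=\min_{a\in A\cap W_y}\first_Q(a),\qquad t_Q=\max_{a\in A\cap W_y}\last_Q(a).
\]

Fix a frontier node $x$ and a vertex $v\in T_x$. The touched nodes on the branch of $v$ are exactly the proper ancestors of $x$. By Lemma~\ref{l:labels},
\begin{align*}
A\text{ reaches }v&\iff s_Q\le\last_Q(v)\text{ for some }Q\in\mathcal{Q}_x,\\
v\text{ reaches }A&\iff\first_Q(v)\le t_Q\text{ for some }Q\in\mathcal{Q}_x.
\end{align*}
Ignore the conditions with $s_Q=\infty$ or $t_Q=0$, which never hold. The condition $s_Q\le\last_Q(v)$ says precisely that the $s_Q$-th vertex of $Q$ reaches $v$ in $P$. Lemma~\ref{l:ie} therefore applies with $S=U\cap T_x$, and the range trees answer its counting queries.

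We obtain a polynomial $\phi$ of degree less than $h$ that is the indicator of $R_P(A)$ on $S$. In the same way we obtain a polynomial $\psi$ for the set of vertices that reach $A$. Then
\[
|S\cap R_P(A)|=\sum_{v\in S}\phi(v),\qquad|S\cap\Pi_P(A)|=\sum_{v\in S}\phi(v)\psi(v).
\]
Each of the $\Lambda$ monomials in these sums is a conjunction of at most $2h-2$ threshold conditions. Its sum over $S$ is a single range counting query. So a frontier node takes $\Lambda$ time.

There are at most twice as many frontier nodes as touched nodes. The sets $A_i$ are disjoint, so by~\eqref{e:windows} there are $O(k\log r)$ pairs of a query port and a window containing it. The total time is thus $\Lambda k$.

For listing, we keep the frontier nodes with non-zero counts, together with their polynomials. The additional coordinate lets us restrict a count to any interval of vertex indices. The next vertex is then found by binary search in $\Lambda$ time.
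\end{proof}

\section{Separating a digraph by directed paths}\label{s:sep}

In this section we prove Theorem~\ref{t:sep}. Fix $H$, $N$ and $\mu$.

\subsection{Overview}

The argument of Plotkin, Rao and Smith~\cite{PRS94} keeps fewer than $h$ pairwise adjacent connected sets. It alternates between cutting off a part of the graph and adding a new set built from short paths. If ``short'' means having few changes of direction, then each set consists of few directed paths, as we require. The difficulty is that the argument may need polynomially many rounds.

We therefore start from a split that has too many paths, and use those paths to measure progress. Each new connected set absorbs a $1/\Ot(1/\eps)$ fraction of them. The old split guarantees that the process ends once they are all gone. This yields the following lemma.

For $0<\delta\le1/16$, put
\[
q=\lceil1/\delta\rceil,\qquad q'=\lceil\log_{1+\delta}(4N)\rceil,\qquad\ell=q\lceil\log N\rceil+q'+1=O(\log N/\delta).
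\]

\begin{lemma}\label{l:halve}
Let $(\Y,V_1,V_2)$ be a split with rim $D$ and $|\Y|\ge40h^2\ell$. In $\Ot(N/\delta)$ time one can compute a split with at most $|\Y|/2$ paths whose rim $D'$ satisfies $\mu(D')\le\mu(D)+4\delta$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:sep}]
Start with the split in which every vertex is a one-vertex path and $V_1=V_2=\emptyset$. Its rim is empty. Apply Lemma~\ref{l:halve} with $\delta=\eps/(16\log N)$ for as long as possible, which is at most $\log N$ times. The final rim has measure at most $\eps$. The final number of paths is less than $40h^2\ell=O(h^2\log^2N/\eps)$.
\end{proof}

We now prove Lemma~\ref{l:halve}. Let $p=\lfloor|\Y|/(40h\ell)\rfloor$, so that $p\ge h$.

\subsection{Invariants}

A \emph{unit} is a path of $\Y$ (a \emph{path unit}) or a vertex of $V_1\cup V_2$ (a \emph{vertex unit}). The \emph{weight} of a unit is the $\mu$-measure of its vertices, increased by $1/|\Y|$ if it is a path unit. Every unit has weight at least $1/(2N)$, and the total weight is at most $2$. A set of units is \emph{big} if together they contain more than $3N/4$ vertices.

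The procedure maintains:
\begin{itemize}
\item a set of \emph{active} units, initially all of them;
\item a set $\mathcal{F}\subseteq\Y$ of \emph{fixed} paths;
\item a family of vertex sets called \emph{branch sets};
\item a set $I$ of \emph{inactive} vertices.
\end{itemize}
The last three are initially empty. A unit that stops being active never becomes active again. Let $H'$ denote $H$ with the fixed paths and the current branch sets deleted. The following invariants hold between rounds.
\begin{enumerate}[label=(I\arabic*)]
\item\label{i:disj} The active units, the fixed paths, the branch sets and $I$ are pairwise disjoint. Every path of $\Y$ is active, fixed, contained in a branch set, or contained in $I$.
\item\label{i:sep} No bent path in $H'$ joins $I$ to an active unit.
\item\label{i:branch} The branch sets are connected and pairwise adjacent. Each is partitioned into at most $|\Y|/(4h)$ directed paths.
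\item\label{i:small} $|I|\le N/4$.
\end{enumerate}
By~\ref{i:branch}, there are fewer than $h$ branch sets. By~\ref{i:sep}, a bent path in $H'$ that ends in an active unit avoids $I$ entirely.

A \emph{link} is a bent path in $H'$ that joins two active units and has no internal vertex on an active path unit. Let $\Gamma$ be the undirected graph on the active units whose edges are given by the links. Balls and layers refer to distances in $\Gamma$, and unreachable units are at distance $\infty$.

To \emph{cut} a layer means to fix its path units and to deactivate all its units. Its vertex units remain in $H'$, but they no longer count as units.

\begin{lemma}\label{l:cut}
Suppose we cut the layer at distance $j\ge1$ from some set of active units. Then no bent path in the new graph $H'$ joins a unit at distance less than $j$ to a unit at distance more than $j$.
\end{lemma}
\begin{proof}
Break such a path at each vertex that lay on an active path unit before the cut. This gives a walk in the old graph $\Gamma$ whose internal nodes are path units met by the path. One of them must be at distance exactly $j$. That unit is now fixed, so the path does not lie in $H'$.
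\end{proof}

\subsection{A round}

\paragraph{Step 1: testing for termination.}
If the set of active units is not big, stop. Let $V_1'$ be the set of their vertices, and let $V_2'=I$.

\paragraph{Step 2: finding a center.}
We maintain a set $R$ of active units and a radius $\varrho$ such that the ball of radius $\varrho$ around $R$ is big. Initially $R$ contains all active units and $\varrho=0$.

While $|R|>1$, divide $R$ into two halves. For one of them, $R'$, the ball of radius $\varrho$ contains more than $3N/8$ vertices. If the ball of radius $\varrho+q$ around $R'$ is big, continue with $R'$ and $\varrho+q$.

Otherwise, choose the lightest of the layers at distances $\varrho+1,\ldots,\varrho+q$ from $R'$. It has weight at most $2\delta$. Cut this layer and stop. Let $V_1'$ consist of the vertices of the units before the layer. Let $V_2'$ consist of $I$ and the vertices of the active units beyond the layer. Then $3N/8<|V_1'|\le3N/4$, and so $|V_2'|\le5N/8$.

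If we do not stop, we obtain a single unit $z$ whose ball of radius $\varrho\le q\lceil\log N\rceil$ is big.

\paragraph{Step 3: trimming.}
Let $w_j$ be the total weight of the active units at distance more than $j$ from $z$. Take the smallest $j>\varrho$ such that layer $j$ has weight at most $\delta w_j$. Every index $j$ that fails this test satisfies $w_{j-1}>(1+\delta)w_j$. After $q'$ failures we would have $w_j<1/(2N)$, hence $w_j=0$, and the next index would pass. So $j\le\ell$.

Cut layer $j$. Deactivate all units beyond it and add their vertices to $I$. Invariant~\ref{i:sep} is preserved by Lemma~\ref{l:cut}.

The remaining active units form a big set. They are spanned by a breadth-first search tree $\mathcal{T}$ of $\Gamma$, rooted at $z$, of depth less than $\ell$. The links of $\mathcal{T}$ are still links, because they avoid the newly fixed paths.

\paragraph{Step 4: releasing branch sets.}
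A \emph{connector} of a branch set $B$ is a bent path from a vertex of $B$ to an active unit such that all its vertices except the first lie in $H'$. Simultaneously release all branch sets that have no connector: they cease to be branch sets, and their vertices join $I$ and return to $H'$.

To check~\ref{i:sep}, consider a bent path in the new graph $H'$ from $I$ to an active unit. If it meets a released set, then its suffix from the last such vertex was a connector of that set. If it does not, then it violated~\ref{i:sep} before this step. Both cases are impossible. Invariant~\ref{i:small} holds because the set of active units is big.

\paragraph{Step 5: adding a branch set.}
Choose a connector for each remaining branch set. Shorten it so that no internal vertex lies on an active path unit, and mark the unit in which it ends. Also mark $p$ active path units, or all of them if there are fewer. The paths in $\mathcal{T}$ from $z$ to the marked units have at most $(p+h)\ell$ edges in total.

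We grow a set $B^*$, starting from the vertices of $z$. Process these tree edges from the root down. For an edge whose child unit is not yet contained in $B^*$, follow its link from the child towards the parent, until just before the first vertex of $B^*$. Add the child unit and the traversed vertices to $B^*$. Afterwards, follow each connector from its branch set until just before the first vertex of $B^*$, and add the internal vertices traversed.

The interiors of the links and connectors avoid the active path units. Hence every active path unit is, at each moment, either contained in $B^*$ or disjoint from it. The set $B^*$ is connected, lies in $H'$, avoids $I$, and is adjacent to every branch set. Each tree edge adds at most three directed paths, disjoint from one another and from the earlier ones. Each connector adds at most two. So $B^*$ is partitioned into at most
\[
1+3(p+h)\ell+2h\le9p\ell\le|\Y|/(4h)
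\]
directed paths. Make $B^*$ a branch set and deactivate the units in it. All invariants hold again, and the round ends.

\subsection{Analysis}

\paragraph{The output.}
When the procedure stops, let $\Y'$ consist of the fixed paths and the paths that partition the branch sets. These paths are disjoint, and $H-V(\Y')=H'$. By~\ref{i:sep},~\ref{i:small} and Lemma~\ref{l:cut}, the triple $(\Y',V_1',V_2')$ is a split.

A layer cut in Step~3 weighs at most $\delta$ times as much as the units moved to $I$ in that step. Each unit is moved at most once, so these layers weigh at most $2\delta$ in total. Step~2 cuts at most one layer during the whole procedure. Hence the total weight of all cut units is at most $4\delta$.

It follows that $|\mathcal{F}|\le4\delta|\Y|\le|\Y|/4$. By~\ref{i:branch}, the branch sets contribute at most $|\Y|/4$ further paths, so $|\Y'|\le|\Y|/2$. Every vertex of the new rim either lies in $D$ or is a cut vertex unit. Thus $\mu(D')\le\mu(D)+4\delta$.

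\paragraph{The number of rounds.}
We claim that some path unit is active after each execution of Step~3. Suppose not. The links of $\mathcal{T}$ avoid the fixed paths, the branch sets and $I$. By~\ref{i:disj}, they then avoid all of $V(\Y)$. Since $(\Y,V_1,V_2)$ is a split, the two ends of each such link lie in the same set $V_i$. As $\mathcal{T}$ is connected, all active units lie in one set $V_i$. But they form a big set, whereas $|V_i|\le3N/4$. This proves the claim.

Every completed round deactivates at least $p$ path units, or all the remaining ones. By the claim, at most $\lceil|\Y|/p\rceil=O(h\ell)=\Ot(1/\delta)$ rounds are completed.

\paragraph{Implementation.}
The graph $\Gamma$ may be dense, so we search it implicitly. Form an auxiliary digraph with one node per active unit, and four nodes per vertex of $H'$ outside the active path units. These four nodes record whether a walk is currently following edges forwards or backwards, and whether it has already turned. Arcs represent traversing an edge, turning, leaving a unit and arriving at a unit. This digraph has size $\Ot(N)$.

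Run Dijkstra's algorithm on it, minimizing first the number of arrivals and then the number of traversed edges. Removing a closed subwalk from a walk with at most one turn leaves a walk with at most one turn. Hence the walks found between consecutive units are simple, and so they are links. We obtain the distances in $\Gamma$ and the tree $\mathcal{T}$ in $\Ot(N)$ time. One similar search, started from all active units, finds the connectors.

In Step~5 we trace predecessor pointers, and each traced vertex outside $B^*$ is added to $B^*$. This takes $\Ot(N)$ time in total. A round performs $O(\log N)$ searches, so all rounds together take $\Ot(N/\delta)$ time. This completes the proof of Lemma~\ref{l:halve}.

\subsection{Computing divisions}\label{s:div}

Theorem~\ref{t:sep} also yields ordinary vertex separators quickly enough for our purposes.

\begin{proof}[Proof of Lemma~\ref{l:div}]
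Color the underlying graph greedily with $\Ot(1)$ colors, and orient every edge from the lower color to the higher. Directed paths in this auxiliary orientation have $\Ot(1)$ vertices.

For a subgraph with $N>r$ vertices, apply Theorem~\ref{t:sep} to this orientation, with $\mu$ uniform and $\eps=r^{-1/2}$. A single edge is a bent path, so $Z=V(\Y)\cup D$ separates $V_1$ from $V_2$. We have $|Z|\le\Ot(\sqrt r)+N/\sqrt r\le\eta N$, for some $\eta=\Ot(1/\sqrt r)$ that does not depend on the subgraph. Distribute the edges between two subgraphs with vertex sets $V_1\cup Z$ and $V_2\cup Z$, and recurse on both.

Suppose that $\eta\le1/(20\log n)$. Both subgraphs have between $N/4$ and $0.8N$ vertices, so the recursion has depth $O(\log n)$. The pieces have at most $n(1+\eta)^{O(\log n)}=n+\Ot(n/\sqrt r)$ vertices in total. There are $O(n/r)$ of them, and the running time is $\Ot(n\sqrt r)$.

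If $\eta>1/(20\log n)$, then $\sqrt r=\Ot(1)$. In that case single edges and isolated vertices can serve as the pieces.
\end{proof}

\section{Fully dynamic \#SSR}\label{s:ssr}

\begin{proof}[Proof of Theorem~\ref{t:ssr}]
Given a source $s$, temporarily declare it a port. This requires rebuilding at most one piece. A search in $X$ finds the set $A$ of ports reachable from $s$. Consider a path from $s$ to a vertex of a piece $P$ that is not a port. After its last port, this path stays in $P$. Hence the number of vertices reachable from $s$ is
\[
|A|+\sum_P|R_P(A\cap\bnd P)\setminus\bnd P|.
\]
By Theorem~\ref{t:net}(b) and~\eqref{e:ports}, this sum is computed in $\Lambda n^{2/3}$ time. Finally, we restore the piece.
\end{proof}

\section{Hardness for logarithmic clique minors}\label{s:lower}

\begin{proof}[Proof of Theorem~\ref{t:lower}]
In the Orthogonal Vectors problem we are given sets $A,B\subseteq\{0,1\}^d$ of $N$ vectors each, and we ask whether some $a\in A$ and $b\in B$ are orthogonal. Under SETH, for every $\eps>0$ there is a constant $c'$ such that the problem with $d=\lceil c'\log N\rceil$ cannot be solved in $O(N^{2-\eps/2})$ time~\cite{IPZ01,Wil05}. We may assume that no vector is zero.

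Build a digraph on the vertex set $A\cup\{1,\ldots,d\}\cup\{s,t\}$. Insert the edge $ts$, an edge to $t$ from every vertex of $A\cup\{1,\ldots,d\}$, and the edge $ja$ whenever $a_j=1$. For each $b\in B$ in turn, insert the edges $sj$ with $b_j=1$, read the number of SCCs, and delete these edges again.

When we read this number, the SCC of $s$ consists of $s$, $t$, the coordinates $j$ with $b_j=1$, and the vectors of $A$ that are not orthogonal to $b$. All other SCCs are single vertices. The number of SCCs is therefore
\[
1+|\{j:b_j=0\}|+|\{a\in A:a\text{ is orthogonal to }b\}|.
\]
So $O(Nd)$ updates on a graph with $n=N+d+2$ vertices solve the instance. With $O(n^{1-\eps})$ amortized update time, this would take $O(N^{2-\eps}\log N)$ time.

The set $\{1,\ldots,d\}\cup\{s,t\}$ is a vertex cover at all times. In a clique minor, at most $d+2$ branch sets meet this cover, and at most one avoids it. The graph is thus $K_{d+4}$-minor-free, and we can take $c=c'+5$.
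\end{proof}

\end{document}
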